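\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\title{Rigid Singularities of Circle Maps Are Self-Similar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study circle homeomorphisms with one singular point, near which the
derivative and the Schwarzian derivative are bounded from above. It has been
conjectured that, for the golden mean rotation number, the type of the
singularity determines the differentiable conjugacy class. We show that this
can be true only for self-similar singularities. For any other singularity, and
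any rotation number with a purely periodic continued fraction, the
renormalizations of a single map lie in infinitely many $C^1$ conjugacy
classes.

The theorem applies to every critical point with different exponents on its two
sides. It also gives counterexamples of class $C^\infty$, and minimal
counterexamples whose critical point is comparable to a cubic one.
\end{abstract}

\section{Introduction}
\subsection{Review of results and techniques}

In \cite{Sw}, \'Swi\c{a}tek proved the pure singularity property: at small
scales, the distortion which a critical circle map acquires far from its
critical point can be neglected. His motivation was a rigidity conjecture, which
he records as a common belief. It says that a circle homeomorphism with the
golden mean rotation number is determined, up to differentiable conjugacy, by
the type of its singularities. There a singularity is any point at which the
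nonlinearity $f''/f'$ is infinite or undefined.

\subparagraph{Where rigidity is known.}
With no singular point, the conjecture is a case of Herman's theorem \cite{He}.
For one critical point of odd integer order it was proved by de Faria and de
Melo \cite{dFdM} for analytic maps, and by Guarino and de Melo \cite{GdM} for
$C^3$ maps. See \cite{KT,GMdM} for arbitrary irrational rotation numbers.
Gorbovickis and Yampolsky \cite{GY} treated real exponents close to odd
integers. For one break point it is a theorem of Khanin and Khmelev \cite{KK}.

\subparagraph{Where it is known to fail.}
The closest earlier work concerns other classes of maps. Kozlovski and van
Strien \cite{KvS} found non-universal scalings, and invariants of smooth
conjugacy, for period-doubling unimodal maps with different exponents on the two
sides of the turning point. Martens and Palmisano \cite{MP} found such
invariants for circle maps with a flat interval. Both papers compute the
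asymptotic geometry of the renormalizations.

\paragraph{What is proved here.}
The singularities in the positive results above all look the same after a
suitable magnification. We show that this is forced. If the singularity of $f$
is not self-similar, then $f$ and its renormalizations are pairwise not $C^1$
conjugate, although they have the same rotation number and can be made identical
near the singular point. In particular, a rigid singularity must have a critical
exponent, finite or infinite, and the exponent must be the same on both sides.

We do not compute any asymptotic geometry. A conjugacy between two
renormalizations gives a $C^1$ symmetry of the singularity, and one only has to
show that this symmetry is a strict contraction at the singular value. The usual
real bounds are not available for that, because a general singularity may
distort cross-ratios without bound. They are replaced by the Definite Gap Lemma
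of Section~2, whose proof never crosses the singular point. The two ingredients
are classical: cross-ratio estimates go back to \cite{Yo,Sw88}, and the gluing
of Section~3 to Lanford \cite{La}.

\paragraph{What is not proved here.}
The result is a necessary condition, and it falls short of a characterization.
It proves rigidity for no new singularity, and it says nothing about power laws
with equal exponents on both sides.

\subsection{Poincar\'e model of the interval}

Let $L,J,R$ be adjacent intervals, in this order, with union $T$. We put
\begin{equation}\label{mod}
\Mod(L,J,R)=\log\Bigl(1+\frac{|L||R|}{|J||T|}\Bigr)
=\int_L\int_R\frac{du\,dv}{(u-v)^2}\;.
\end{equation}
This number is large exactly when $J$ is short in the Poincar\'e metric of $T$.
Two estimates follow from the first expression. We always have
\begin{equation}\label{up}
\Mod(L,J,R)\le\log\frac{|L|+|J|}{|J|}\;.
\end{equation}
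If $|L|\ge\kappa|J|$ and $|R|\ge|J|$, then
\begin{equation}\label{low}
\Mod(L,J,R)\ge\log\Bigl(1+\frac{\kappa}{\kappa+2}\Bigr)\;.
\end{equation}

\section{Definite Gap Lemma}
\subsection{The formulation}

\paragraph{Singular circle maps.}
Fix $s\in\{3,4,\dots,\infty\}$. A {\bf singular circle map} is an
orientation-preserving homeomorphism $f$ of $\R/\Z$ such that
\begin{itemize}
\item $f$ is a local $C^s$ diffeomorphism at every point other than $0$;
\item $f'$ and the Schwarzian derivative $Sf$ are bounded from above on the
complement of $0$.
\end{itemize}
By the chain rule for the Schwarzian derivative, the second condition survives
$C^s$ changes of coordinates in the source and in the target. Nothing else is
assumed at $0$. We do not exclude wandering intervals.

\paragraph{The rotation coordinate.}
Let $f$ have an irrational rotation number $\rho\in(0,1)$, and let $F$ be the
lift with translation number $\rho$. Put $\Gamma=\Z+\Z\rho$. For
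$t=p+q\rho\in\Gamma$ define
\[F_t=F^q+p\;,\qquad c_t=F_t(0)\;.\]
By Poincar\'e's theorem there is a continuous non-decreasing map
$\pi:\R\to\R$ with $\pi(0)=0$ and $\pi\circ F_t=\pi+t$. In particular
$t\mapsto c_t$ is strictly increasing. For positive $t\in\Gamma$ we put
\[y(t)=F(0)-F(c_{-t})\;.\]
This is an increasing function, which measures distances on the left of the
singular value.

\paragraph{Closest returns.}
Write $\rho=[a_1,a_2,\dots]$, and assume that $a_n\le A$ for all $n$. Define
\[q_{-1}=0,\quad q_0=1,\quad q_n=a_nq_{n-1}+q_{n-2}\;,\]
\[\theta_{-1}=-1,\quad\theta_0=\rho,\quad
\theta_n=a_n\theta_{n-1}+\theta_{n-2}\;.\]
Then $\theta_n\equiv q_n\rho\pmod 1$, the sign of $\theta_n$ is $(-1)^n$, and
$|\theta_n/\theta_{n-1}|=[a_{n+1},a_{n+2},\dots]$.

The closest returns from the right are $t_0=\theta_0$ and the numbers
\[\theta_{n-2}+j\theta_{n-1}\;,\qquad n\ge2\mbox{ even},\quad 1\le j\le a_n\;.\]
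We list them as $t_0>t_1>\cdots$. If $t_i=\theta_{n-2}+j\theta_{n-1}$, its time
is $Q_i=q_{n-2}+jq_{n-1}\le q_n$. We use the following standard properties of
continued fractions; see \cite[Chapter I]{dMvS}.

\begin{fact}\label{cf}
\begin{enumerate}
\item If $0<k<q_n$, the distance from $k\rho$ to $\Z$ is at least
$|\theta_{n-1}|$.
\item If $0<k<Q_i$, no number $k\rho-p$ with $p\in\Z$ lies in $(0,t_{i-1})$.
\end{enumerate}
\end{fact}

For $i$ and $n$ related as above, we have $t_{i-1}-t_i=|\theta_{n-1}|$ and
$\theta_n\le t_i<t_{i-1}\le\theta_{n-2}$. So, with $\eta=(A+1)^{-2}$,
\begin{equation}\label{ratios}
t_{i-1}\le(A+1)|\theta_{n-1}|\;,\qquad
t_i\ge\eta\,t_{i-1}\;,\qquad t_{i-1}-t_i\ge\eta\,t_{i-1}\;.
\end{equation}

\paragraph{Definite Gap Lemma.}
\begin{em}
Let $f$ be a singular circle map whose rotation number has bounded partial
quotients. If
\[\inf_i\frac{c_{t_{i+1}}}{c_{t_i}}>0\;,\qquad\mbox{then}\qquad
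\limsup_{i\to\infty}\frac{y(t_i)}{y(t_i-t_{i+1})}>1\;.\]
\end{em}

\subparagraph{A comment.}
The hypothesis concerns the right side of the singular point, and the conclusion
concerns the left side of the singular value. At no stage do we compare the
behavior of $f$ on the two sides of $0$.

\subsection{Proof of the Definite Gap Lemma}

We begin with the distortion of one iterate.

\begin{lem}\label{one}
There is a constant $K$ such that, for $0<u<v<1$,
\[\frac{F'(u)F'(v)}{(F(v)-F(u))^2}\le\frac{1+K(v-u)^2}{(v-u)^2}\;.\]
\end{lem}
\begin{proof}
Choose $\omega\ge1$ with $SF\le2\omega^2$. For $v-u\ge1/\omega$ the left-hand
side is bounded, since $F'$ is bounded and $F^{-1}$ is uniformly continuous. So
assume that $v-u<1/\omega$.

The function $g=(F')^{-1/2}$ satisfies $g''=-\frac12(SF)g\ge-\omega^2g$. Let
\[G(x)=\frac{g(u)\sin\omega(v-x)+g(v)\sin\omega(x-u)}{\sin\omega(v-u)}\;,\qquad
\chi(x)=\cos\omega\Bigl(x-\frac{u+v}2\Bigr)\;.\]
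Both functions are positive on $[u,v]$ and solve $X''=-\omega^2X$. The quotient
$w=(g-G)/\chi$ vanishes at $u$ and $v$, and
\[(\chi^2w')'=\chi\,(g''+\omega^2g)\ge0\;.\]
Hence $w\le0$, that is, $g\le G$. It follows that
\[F(v)-F(u)=\int_u^v g^{-2}\ge\int_u^vG^{-2}
=\frac{\sin\omega(v-u)}{\omega\,g(u)g(v)}\;.\]
So the left-hand side in the lemma is at most
$\omega^2/\sin^2\omega(v-u)$, which has the required bound.
\end{proof}

\paragraph{A chain which avoids the singular point.}
Fix $i\ge1$, and put $s_i=t_i-t_{i+1}$. Consider the adjacent intervals
\[L=F[c_{-t_i},c_{-s_i}]\;,\qquad J=F[c_{-s_i},0]\;,\qquad
R=F[0,c_{t_{i-1}-t_i}]\;.\]
The map $\Psi=F_{t_i}\circ F^{-1}$ is a lift of $f^{Q_i-1}$. It sends them onto
\[L'=[0,c_{t_{i+1}}]\;,\qquad J'=[c_{t_{i+1}},c_{t_i}]\;,\qquad
R'=[c_{t_i},c_{t_{i-1}}]\;.\]

\begin{lem}\label{chain}
$\Mod(L',J',R')\le e^{K(A+2)}\Mod(L,J,R)$.
\end{lem}
\begin{proof}
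To form $\Psi$ on $L\cup J\cup R$, we apply $f$ to the arcs
\[T_k=f^{-k}[0,c_{t_{i-1}}]\;,\qquad k=Q_i-1,\dots,1\;.\]
The interior of $T_k$ contains $0$ only if some $k\rho-p$ lies in
$(0,t_{i-1})$. By Fact~\ref{cf}(2) this does not happen. So Lemma~\ref{one}
applies on each $T_k$.

In the rotation coordinate, $T_k$ becomes an arc of length $t_{i-1}$ starting
at $-k\rho$. By Fact~\ref{cf}(1) and (\ref{ratios}), these starting points are
at least $t_{i-1}/(A+1)$ apart. Hence no point belongs to more than $A+2$ of the
arcs $T_k$, and $\sum|T_k|^2\le\sum|T_k|\le A+2$.

Multiplying the inequalities of Lemma~\ref{one} along the chain, we get
\[\frac{\Psi'(u)\Psi'(v)}{(\Psi(v)-\Psi(u))^2}\le\frac{e^{K(A+2)}}{(v-u)^2}\]
for interior points $u\in L$ and $v\in R$. Now integrate and use (\ref{mod}).
\end{proof}

\paragraph{The conclusion.}
Let $\kappa>0$ be the infimum in the hypothesis. For every $i$ we have
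\[|L'|=c_{t_{i+1}}\ge\kappa\,c_{t_i}\ge\kappa|J'|\;.\]
The numbers $e_i=c_{t_{i-1}}-c_{t_i}$ are positive and have a finite sum. So
$e_{i+1}\le e_i$ for infinitely many $i$. For these indices $|R'|\ge|J'|$. Then
(\ref{up}), Lemma~\ref{chain} and (\ref{low}) give
\[\log\frac{y(t_i)}{y(s_i)}=\log\frac{|L|+|J|}{|J|}\ge\Mod(L,J,R)
\ge e^{-K(A+2)}\log\Bigl(1+\frac{\kappa}{\kappa+2}\Bigr)\;.\]
This proves the Definite Gap Lemma.

\section{Renormalizations as circle maps}\label{glue}

From now on $\rho$ has a purely periodic continued fraction. Let $m$ be an even
period, and put $\gamma=-\theta_{m-1}\in(0,1)$. Periodicity gives
$\theta_{n+m}=\gamma\theta_n$ for all $n\ge-1$. Any two consecutive numbers
$\theta_n$ generate $\Gamma$, so
\begin{equation}\label{unit}
\gamma\Gamma=\Gamma\;.
\end{equation}

\paragraph{The construction.}
Fix $k\ge1$, and put
\[N=km\;,\qquad U=F_{\theta_{N-1}}=F_{-\gamma^k}\;,\qquad
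V=F_{\theta_N}=F_{\gamma^k\rho}\;.\]
These maps commute, and $U(x)<x$ for all $x$. So $M_k=\R/\langle U\rangle$ is a
topological circle, on which $V$ induces a homeomorphism $g_k$. Let
$p_k:\R\to M_k$ be the projection. The map $\pi/\gamma^k$ induces a
semi-conjugacy $\pi_k$ from $g_k$ to the rotation by $\rho$. By (\ref{unit}),
the $g_k$-orbit of $p_k(0)$ is the projection of $\{c_t:t\in\Gamma\}$.

To obtain a smooth structure, choose $z$ with $0<\pi(z)<\gamma^k$. The interval
$I_k=[U(z),z]$ is a fundamental domain of $U$, and $\pi^{-1}(0)$ lies in its
interior.

\begin{lem}\label{smooth}
The map $V\circ F^{-1}$ is a $C^s$ diffeomorphism near $F(I_k)$. The map $U$ is
a $C^s$ diffeomorphism near $[z,V(z)]$.
\end{lem}
\begin{proof}
The first map is a lift of $f^{q_N-1}$. It can be singular at $F(x)$ only if
$F^j(x)\in\Z$ for some $0<j<q_N$. In that case $\pi(x)\equiv-j\rho\pmod1$, and
Fact~\ref{cf}(1) gives $|\pi(x)|\ge|\theta_{N-1}|=\gamma^k$. But
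$|\pi|<\gamma^k$ on $I_k$.

The second map is a lift of $f^{q_{N-1}}$. For $x\in[z,V(z)]$ we have
\[0<\pi(x)<|\theta_{N-1}|+\theta_N\le\theta_{N-2}<1\;.\]
So $x\notin\Z$, and Fact~\ref{cf}(1) shows that $F^j(x)\notin\Z$ for
$0<j<q_{N-1}$.
\end{proof}

We can therefore glue the ends of $I_k$ by $U$, which makes $M_k$ a $C^s$
circle. The projection $p_k$ is a local $C^s$ diffeomorphism at every point of
$[U(z),V(z)]$, and this interval contains $V(I_k)$. Hence, near $I_k$,
\begin{equation}\label{factor}
g_k\circ p_k=\Phi_k\circ F\;,\qquad\mbox{where }\ \Phi_k=p_k\circ V\circ F^{-1}
\end{equation}
is a local $C^s$ diffeomorphism at every point of $F(I_k)$. For $k=0$ we put
$M_0=\R/\Z$ and $g_0=f$. We let $p_0$ and $\Phi_0$ be the usual projection, and
$\pi_0$ the map induced by $\pi$.

\begin{prop}\label{same}
Each $g_k$ is $C^s$ conjugate to a singular circle map $f_k$ which has rotation
number $\rho$ and coincides with $f$ in a neighborhood of $0$.
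\end{prop}
\begin{proof}
By (\ref{factor}), $g_k$ is a local $C^s$ diffeomorphism away from $p_k(0)$. The
points $p_k(0)$ and $\Phi_k(F(0))=g_k(p_k(0))$ are distinct, and so are $0$ and
$f(0)$. Choose an orientation-preserving $C^s$ diffeomorphism $M_k\to\R/\Z$
which is a local inverse of $p_k$ near the first point, and a local inverse of
$\Phi_k$ near the second. It conjugates $g_k$ to a map $f_k$ as required.
\end{proof}

\section{Rigidity and self-similarity}
\subsection{Assumptions and the statement of results}

\begin{defi}
The singularity of $f$ is {\bf self-similar} if there are germs of increasing
$C^1$ diffeomorphisms $H$ and $H_1$, fixing $0$ and $F(0)$ respectively, such
that
\[F\circ H=H_1\circ F\qquad\mbox{and}\qquad H_1'(F(0))<1\;.\]
\end{defi}

This property depends only on the germ of $f$ at $0$. It is not affected by
$C^1$ changes of coordinates in the source or in the target. Regular points,
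break points and power laws with equal exponents on the two sides are
self-similar.

\paragraph{Main Theorem.}
\begin{em}
Let $\rho$ have a purely periodic continued fraction; for example, let $\rho$ be
the golden mean. Let $f$ be a singular circle map with rotation number $\rho$
whose singularity is not self-similar. Then there are singular circle maps
$f=f_0,f_1,f_2,\dots$ with rotation number $\rho$, each of which coincides with
$f$ near $0$, and no two of which are conjugate by a $C^1$ diffeomorphism.
\end{em}

\subparagraph{A comment.}
Every germ which satisfies our local assumptions occurs in such a map, up to a
translation of the target. Extend the germ to a singular circle map, and compose
with a rotation chosen to make the rotation number equal to $\rho$.

Call a singularity {\bf non-rigid} if the conclusion of the Main Theorem holds
for all $f$ with that singularity and all $\rho$ as above.

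\begin{cor}\label{exponent}
If the two-sided limit
\[\lim_{x\to0}\frac{\log|F(x)-F(0)|}{\log|x|}\]
does not exist in $[1,\infty]$, the singularity is non-rigid. In particular, for
real $l,r\ge1$ with $l\ne r$, the singularity
\[x\mapsto\begin{cases}x^r&x\ge0\\-|x|^l&x<0\end{cases}\]
is non-rigid.
\end{cor}

Having an exponent is not enough, even for an odd germ.

\begin{cor}\label{examples}
There are odd germs $P$, with negative Schwarzian derivative away from $0$,
which are non-rigid and have either one of the following properties.
\begin{enumerate}
\item $P$ is of class $C^\infty$. The maps $f_k$ can then be taken to be
$C^\infty$ on the whole circle.
\item $P$ is of class $C^2$, and $P'(x)/x^2$ lies between two positive
constants. The maps $f_k$ are then all topologically conjugate to the rotation.
\end{enumerate}
\end{cor}

\subsection{General strategy of the proof}

The maps $f_k$ are those of Proposition~\ref{same}. A conjugacy between two of
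them gives the germs $H$ and $H_1$, and $H$ multiplies the rotation coordinate
by a power of $\gamma$. Since $H$ is bi-Lipschitz, the hypothesis of the
Definite Gap Lemma holds. The conclusion of that lemma then prevents $H_1$ from
being tangent to the identity.

\section{Proof of the Main Theorem}
\subsection{From a conjugacy to a symmetry}

Suppose that $0\le k<k'$, and that a $C^1$ diffeomorphism $h:M_k\to M_{k'}$
satisfies $h\circ g_k=g_{k'}\circ h$. We have to show that the singularity is
self-similar.

If $F$ is a local $C^1$ diffeomorphism at $0$, we can take $H(x)=x/2$ and
$H_1=F\circ H\circ F^{-1}$. So assume that it is not. By (\ref{factor}),
$p_k(0)$ is then the only point at which $g_k$ fails to be a local $C^1$
diffeomorphism, and likewise for $k'$. Hence $h(p_k(0))=p_{k'}(0)$. Also, $h$
preserves orientation, because $\rho\not\equiv-\rho\pmod1$.

The maps $\pi_{k'}\circ h$ and $\pi_k$ are monotone semi-conjugacies from $g_k$
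to the same rotation, and both vanish at $p_k(0)$. They are therefore equal.

Let $W=\pi^{-1}(0)$. This is a compact interval, possibly a single point, which
contains $0$. Both $p_k$ and $p_{k'}$ are charts near $W$. In these charts, $h$
becomes an increasing $C^1$ diffeomorphism $H$ between neighborhoods of $W$,
with
\[H(0)=0\;,\qquad\pi\circ H=\beta\pi\;,\qquad\mbox{where }\
\beta=\gamma^{k'-k}<1\;.\]
Now $h$ sends the orbit of $p_k(0)$ to the orbit of $p_{k'}(0)$. So $H(c_t)$ is
one of the points $c_{t'}$, and the last relation identifies $t'$:
\begin{equation}\label{scale}
H(c_t)=c_{\beta t}\qquad\mbox{for all sufficiently small }t\in\Gamma\;.
\end{equation}

Put $H_1=F\circ H\circ F^{-1}$. By (\ref{factor}),
\[H_1=\Phi_{k'}^{-1}\circ h\circ\Phi_k\]
near $F(0)$. So $H_1$ is a local $C^1$ diffeomorphism which fixes $F(0)$. Let
$\mu=H_1'(F(0))$. It remains to show that $\mu<1$.

\subsection{Main estimate}

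Choose an integer $n\ge1$ with $\beta^n\le\eta$.

\paragraph{The Definite Gap Lemma applies.}
The derivative of $H$ has a lower bound $\kappa_0>0$ on a compact interval
containing $W$ in its interior. By (\ref{scale}), $c_{\beta t}\ge\kappa_0c_t$
for all small positive $t\in\Gamma$. By (\ref{ratios}),
$t_{i+1}\ge\beta^nt_i$. Hence, for large $i$,
\[c_{t_{i+1}}\ge c_{\beta^nt_i}\ge\kappa_0^n\,c_{t_i}\;.\]
This is the hypothesis of the Definite Gap Lemma. By (\ref{ratios}) again,
$t_i-t_{i+1}\ge\beta^nt_i$. As $y$ is increasing, the lemma gives
\begin{equation}\label{gap}
\limsup_{i\to\infty}\frac{y(t_i)}{y(\beta^nt_i)}>1\;.
\end{equation}

\paragraph{The symmetry is a contraction.}
The function $y(t)$ has a limit as $t$ decreases to $0$. If this limit were
positive, the quotient in (\ref{gap}) would tend to $1$. So $y(t)\to0$. By
(\ref{scale}),
\[H_1\bigl(F(0)-y(t)\bigr)=F(0)-y(\beta t)\]
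for small $t$, and therefore $y(\beta t)/y(t)\to\mu$. The quotient in
(\ref{gap}) thus tends to $\mu^{-n}$. Hence $\mu<1$, and the singularity is
self-similar. This proves the Main Theorem.

\subsection{Proofs of the corollaries}

\paragraph{Proof of Corollary~\ref{exponent}.}
We show that the limit exists for a self-similar singularity. Let
$\lambda=H'(0)$ and $\mu=H_1'(F(0))<1$. Take a small $x_0\ne0$ of either sign,
and put $x_n=H^n(x_0)$. Then $F(x_n)=H_1^n(F(x_0))$ tends monotonically to
$F(0)$, so $x_n$ tends monotonically to $0$. It follows that $\lambda\le1$, and
\[\frac1n\log|x_n|\to\log\lambda\;,\qquad
\frac1n\log|F(x_n)-F(0)|\to\log\mu\;.\]
Every small $x$ with the sign of $x_0$ lies between two consecutive points
$x_n$. By monotonicity of $F$, the quotient in the corollary tends to
$\log\mu/\log\lambda$, which is read as $+\infty$ if $\lambda=1$. This value
does not depend on the sign of $x_0$. It is at least $1$ because $F'$ is
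bounded.

The displayed germ has bounded derivative and non-positive Schwarzian
derivative. Its two one-sided limits are $l$ and $r$.

\paragraph{Proof of Corollary~\ref{examples}.}
Let $w(t)=t^{-2}$ in the first case, and $w(t)=e^{-t/3}$ in the second. For
small $\epsilon>0$ and large $t$, put
\[\phi(t)=1+\epsilon(\sin t+\sin\sqrt2\,t)\;,\qquad b(t)=w(t)\phi(t)\;,\qquad
Q(e^{-t})=\int_t^\infty b(u)\,du\;.\]
Let $P$ be the odd extension of $Q^{-1}$. At the point $\zeta=e^{-t}$ we have
$Q'(\zeta)=b(t)/\zeta$ and
\[\zeta^2\,SQ(\zeta)=\tfrac12+(\log b)''-\tfrac12\bigl((\log b)'\bigr)^2\;.\]
The right-hand side is $\frac12+O(\epsilon)+O(1/t)$ in the first case, and
$\frac12-\frac1{18}+O(\epsilon)$ in the second. So $SQ>0$, and hence $SP<0$.
Moreover $P'(Q(\zeta))=e^{-t}/b(t)\to0$. Thus $P$ satisfies our local
assumptions.

\subparagraph{The germ is not self-similar.}
Suppose that $P\circ H=H_1\circ P$, with $H_1'(0)=e^{-\tau}$ and $\tau>0$. Then
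$H\circ Q=Q\circ H_1$. Differentiating, and using the boundedness of
$(\log b)'$, we get
\[H'(Q(e^{-t}))=\frac{b(t+\tau)}{b(t)}\,(1+o(1))\qquad(t\to\infty)\;.\]
The left-hand side has a positive limit, and so does $w(t+\tau)/w(t)$. Hence
$\phi(t+\tau)/\phi(t)$ has a limit. That limit is $1$, since $\phi$ lies between
two positive constants. So the trigonometric sum $\phi(t+\tau)-\phi(t)$ tends to
$0$, and therefore vanishes identically. This requires both $\tau$ and
$\sqrt2\,\tau$ to be multiples of $2\pi$, which is impossible.

\subparagraph{Smoothness.}
In terms of $t$, differentiation with respect to $x=Q(e^{-t})$ is the operator
$-b^{-1}d/dt$. In the first case the $n$-th derivative of $P$ is therefore
$O(t^{2n}e^{-t})$. So $P$ is $C^\infty$, and flat at $0$. With $s=\infty$, each
$f_k$ is then $C^\infty$ everywhere, because it coincides with $f$ near $0$.

In the second case $x$ is comparable to $e^{-t/3}$. So $P'(x)$ is comparable to
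$x^2$, and $P''(x)=O(x)$. We now use Yoccoz's theorem \cite{Yo}, in the
following form. Let a $C^1$ circle homeomorphism $f$ without periodic points
have a single critical point $0$. Assume that $\log f'$ has bounded variation on
compact arcs which avoid $0$, that $f'(x)$ is comparable to a power of $|x|$
near $0$, and that $(f')^{-1/2}$ is convex near $0$ on each side. Then $f$ is
topologically conjugate to a rotation. The convexity follows from $SP<0$, so the
theorem applies to every $f_k$.

\subsection{Final remarks}

\paragraph{Pure singularity and rigidity.}
In Corollary~\ref{examples}(2), the number $\epsilon$ may be as small as we
like. So the rigidity of cubic critical points is destroyed by perturbations of
the germ which are arbitrarily small at every scale. Even if only the
singularity matters asymptotically, as in \cite{Sw}, two maps may meet it at
different scales. Self-similarity is what allows a conjugacy to absorb that
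difference.

\paragraph{What remains.}
We obtain infinitely many classes, but not a complete set of invariants. The
periodicity of the continued fraction is essential to the argument, since
otherwise the renormalizations have different rotation numbers. Finally, the
method does not decide which self-similar singularities are rigid. Natural test
cases are power laws with a log-periodic factor, and power laws with equal
exponents but very different coefficients on the two sides.

\end{document}
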